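\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\title{Pulsating fronts connecting zero to a periodic steady state\\ in the nonlocal Fisher--KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent For the equation $u_t=u_{xx}+u(1-\phi*u)$ with an even kernel $\phi\ge0$, we construct positive pulsating fronts which invade the state $0$ and leave behind a non-constant periodic steady state. Solutions of this form have long been seen in simulations, but their existence had not been proved. Fix any speed $c\ge2$, the minimal one included, and any kernel for which $u=1$ is Turing unstable and an explicit supercriticality inequality holds. We show that arbitrarily close to it in $L^1$ there is a smooth compactly supported kernel which has a pulsating front of speed $c$, and that existence persists under further small perturbations. As an example, we treat kernels close to the top-hat one.
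\end{abstract}

\section{Introduction}
The subject of this paper is the nonlocal Fisher--KPP equation
\begin{equation}\label{eq}
u_t(t,x)=u_{xx}(t,x)+u(t,x)\bigl(1-(\phi*u)(t,x)\bigr),\qquad u\ge 0,\quad x\in\R,
\end{equation}
a basic model for a population whose members compete at a distance \cite{bnpr,gva,gou}. The kernel belongs to the set $\cK$ of even non-negative functions in $L^1(\R)$ with integral $1$. The growth rate $\mu$, which is often written in front of the reaction term, has been absorbed into the width of $\phi$. A perturbation $e^{i\kappa x}$ of the state $u=1$ grows at the rate
$$
\omega(\kappa)=-\kappa^2-\hat\phi(\kappa),\qquad \hat\phi(\kappa)=\int_\R\phi(x)e^{-i\kappa x}dx,
$$
and $u=1$ is called Turing unstable if $\omega$ takes a positive value. For such kernels, simulations show invasions which deposit a stationary periodic pattern in their wake \cite{gva,gou,npt}. Accordingly, a {\it pulsating front} of speed $c$ will mean a bounded positive classical solution of (\ref{eq}) of the form
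\begin{equation}\label{pf}
u(t,x)=U(x+ct,kx),\qquad U(-\infty,y)=0,\quad U(+\infty,y)=P(y),
\end{equation}
where $k>0$, $U(\xi,y)$ is $2\pi$-periodic in $y$, the limits are uniform, and $P(kx)$ is a positive {\it non-constant} steady state. Hamel and Ryzhik \cite[Section 1]{hr} list these fronts among the numerical observations on (\ref{eq}) which lack a proof. Since (\ref{eq}) has no comparison principle, and since the period is not imposed by the medium, the usual theory of pulsating fronts does not apply.

The two ends of (\ref{pf}) have been studied separately. Berestycki, Nadin, Perthame and Ryzhik \cite{bnpr} found travelling waves $w(x+ct)$ with $w(-\infty)=0$ for all $c\ge2$. Monotone waves were characterized in \cite{fz}, and fast waves were shown in \cite{ac} to tend to $1$ even when this state is unstable. Periodic steady states were obtained in \cite{fh,hr}; see \cite{nblm} for a detailed study of the top-hat kernel. The result closest to ours is due to Faye and Holzer \cite{fh}. For a particular difference of two exponentials, near the onset of instability, they construct slow fronts in which a periodic state invades the state $1$. These solutions stay close to $1$ and do not describe the invasion of an empty habitat. To our knowledge, no solution of the form (\ref{pf}) has been obtained for any $\phi\in\cK$ and any $c$. There is a reason for this: Sandstede and Scheel \cite{ss} showed, for reaction-diffusion systems, that a Turing bifurcation behind a front typically fails to produce a front connected to the new pattern.

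We will work under the following hypothesis.
\begin{description}
\item[{\bf(H)}] The function $\omega$ takes a positive value, and at each of its zeros $\kappa\ge k_0:=\sup\{s:\omega(s)>0\}$,
$$
\Gamma(\kappa):=(3-2\kappa^2)\hat\phi(2\kappa)+\kappa^2(7-8\kappa^2)>0 .
$$
\end{description}
The inequality says that periodic states bifurcate supercritically at the outer edge of the unstable band; the same coefficient occurs in \cite{fh}. Since the zeros of $\omega$ lie in $[-1,1]$, and $L^1$-convergence of kernels implies uniform convergence of $\hat\phi$, hypothesis {\bf(H)} defines an $L^1$-open subset of $\cK$. Below, $\lambda\in(0,1]$ is the smaller root of $z^2-cz+1=0$, and $f\asymp g$ means that $f/g$ lies between two positive constants.

\begin{thm}\label{main}
Let $c\ge2$ and let $\bar\phi\in\cK$ satisfy {\bf(H)}. Then every $L^1$-neighbourhood of $\bar\phi$ contains a kernel $\phi^*\in\cK\cap C_c^\infty(\R)$, $\phi^*(0)>0$, with the following property. There is $\delta^*>0$ such that Eq.~(\ref{eq}) has a pulsating front of speed $c$ for every $\phi\in\cK$ with
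$$\int_\R|\phi(x)-\phi^*(x)|e^{|x|}dx<\delta^*.$$
As $\xi\to-\infty$, its profile satisfies $U\asymp e^{\lambda\xi}$ if $c>2$, and $U\asymp|\xi|e^{\xi}$ if $c=2$.
\end{thm}

The range of speeds is optimal: for kernels bounded below by a positive constant near the origin, every non-trivial bounded non-negative solution spreads at least with speed $2$ \cite[Theorem 1.3]{hr}. The kernel used in the computations of \cite{npt,nblm} gives an example.

\begin{cor}
Theorem \ref{main} applies to the top-hat kernel $\bar\phi=(2l)^{-1}{\bf 1}_{[-l,l]}$ whenever $u=1$ is Turing unstable, that is, for $l^2>\min\{s^3/|\sin s|:\ s>0,\ \sin s<0\}\approx84.2$.
\end{cor}

Indeed, at a positive zero of $\omega$ we have $\kappa^2=-\sin(l\kappa)/(l\kappa)<1/\pi$, and the Fourier transform at $2\kappa$ equals $-\kappa^2\cos(l\kappa)$. Hence $\Gamma(\kappa)\ge\kappa^2(4-6\kappa^2)>0$.

Theorem \ref{main} does not decide the question for a kernel prescribed in advance, such as the top-hat kernel itself. In our fronts the pattern has small amplitude and is separated from the leading edge by a long plateau, and we make no claim about their stability.

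The method comes from the work of Faria and Trofimchuk \cite{ft} on delayed equations, which builds on \cite{fhw}. They obtain fast waves from a heteroclinic solution of the equation without diffusion. In integral form, this singular perturbation becomes continuous in the operator norm, and the implicit function theorem applies in a weighted space which retains the leading exponential at $-\infty$. Our speed need not be large. However, a nearly neutral Fourier mode grows so slowly that, relative to it, every $c\ge2$ is large. The scheme of \cite{ft} therefore turns the heteroclinic solution of a Landau equation into a front $V$ from $1$ to a periodic state. We then perturb the product of $V$ and a distant travelling wave from $0$ to $1$, in the spirit of the gluing arguments of \cite{gs,lin}. This meets one complex obstruction. We remove it by adding to the kernel two remote and exponentially small bumps, through which the pattern acts on the leading edge.

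Section 2 provides non-degenerate travelling waves, and Section 3 studies the linearization along them. The auxiliary front $V$ is built in Section 4, and Theorem \ref{main} is proved in Section 5.

\section{Non-degenerate travelling waves}
From now on $c\ge2$ is fixed. The profile in (\ref{pf}) has to solve
\begin{equation}\label{pe}
D^2U-cU_\xi+U(1-\phi\star U)=0,
\end{equation}
where $D=\partial_\xi+k\partial_y$ and $(\phi\star U)(\xi,y)=\int\phi(s)U(\xi-s,y-ks)ds$. We denote by $U_j(\xi)$ the coefficient of $e^{ijy}$ in $U$. On it, $D$ acts as $\partial+ijk$, and $\phi\star$ acts as convolution with $\phi_{jk}$, where $\phi_\kappa(s):=e^{-i\kappa s}\phi(s)$. The characteristic functions at $U=1$ are thus $\Delta(z,jk)$, where
$$
\Delta(z,\kappa)=(z+i\kappa)^2-cz-\hat\phi(\kappa-iz)=\omega(\kappa-iz)-cz .
$$
As $\omega$ is real on $\R$, for real $s,\kappa$ we have
\begin{equation}\label{ax}
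\Delta(is,\kappa)=0\quad\Longleftrightarrow\quad s=0\ \mbox{ and }\ \omega(\kappa)=0 .
\end{equation}

Fix a smooth non-decreasing $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. Let $H^n_{\alpha,\beta}$ consist of the functions $f$ such that $f(\xi)\exp(-\xi[\alpha+(\beta-\alpha)\chi(\xi)])$ belongs to $H^n(\R)$. Thus $\alpha$ is the exponent at $-\infty$ and $\beta$ is the exponent at $+\infty$. We set $H^n_\alpha=H^n_{\alpha,\alpha}$. The next lemma is standard, cf.\ \cite{fs,mp}.

\begin{lem}\label{fr}
Let $Lh=h''+a_1h'+a_0h+a_2K*(a_3h)$, where $K$ is a compactly supported complex measure, and the $a_i\in C^1$ have finite limits at $\pm\infty$, with $a_i'(\pm\infty)=0$. Suppose that the characteristic functions $\Delta_\pm$ of the limits of $L$ at $\pm\infty$ have no zeros with $\Re z\in I_\pm$, where $I_\pm$ are compact intervals. Then $L:H^3_{\alpha,\beta}\to H^1_{\alpha,\beta}$ is Fredholm for $(\alpha,\beta)\in I_-\times I_+$, with kernel and index independent of $(\alpha,\beta)$. If $h$ lies in one of these spaces $H^3$ and $Lh\in H^1_{\alpha,\beta}$, then $h\in H^3_{\alpha,\beta}$.
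\end{lem}
\begin{proof}
After conjugation by the weight, $L$ depends continuously on $(\alpha,\beta)$ and is a compact perturbation of $(1-\chi)L_-+\chi L_+$. Here $L_\pm$ are invertible, have constant coefficients, and commute with $\chi$ modulo compact operators. Hence $L$ is Fredholm of constant index. On passing to a larger space, the dimension of the kernel cannot decrease and the codimension of the range cannot increase, so both are constant. In particular, the functionals annihilating the range are the same in all these spaces, and the last assertion follows.
\end{proof}

When $K$ is the Dirac mass $\delta_0$, the index is the number of zeros of $\Delta_-$ with $\Re z>\alpha$ minus the number of zeros of $\Delta_+$ with $\Re z>\beta$, see \cite{pal}.

Fix $S>0$ and let $\cM$ be the compact space of even probability measures on $[-S,S]$, with the weak topology. Convolution with $\phi\in\cM$ is norm continuous in $\phi$ as an operator $H^2_{\alpha,\beta}\to H^1_{\alpha,\beta}$. Since $\omega(0)=-1$, (\ref{ax}) and compactness give $\beta_0\in(0,\lambda)$ such that $\Delta(z,0)\ne0$ for $|\Re z|\le\beta_0$ and all $\phi\in\cM$. By a {\it wave} we mean a positive solution $w\in\chi+H^3_{\beta_0,-\beta_0}$ of
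\begin{equation}\label{tw}
\mathcal N(\phi,w):=w''-cw'+w(1-\phi*w)=0 .
\end{equation}
The derivative $\mathcal N_w:H^3_{\beta_0,-\beta_0}\to H^1_{\beta_0,-\beta_0}$ is Fredholm by Lemma \ref{fr}. Deforming $\phi$ to $\delta_0$, we see that its index is $1$. A wave is {\it non-degenerate} if the kernel of $\mathcal N_w$ is spanned by $w'$.

\begin{lem}\label{wp}
Let $w$ be a wave for $\phi\in\cM$, and put $b=w'/w$, $M=2e^S$. Then $w\le M$, $-\sqrt M\le b<\lambda$, and
\begin{equation}\label{en}
\int_\R wb^2\Bigl(c-\frac b2\Bigr)d\xi=\Bigl[w-\frac{w^2}2\Bigr]_{-\infty}^{+\infty}=\frac12 .
\end{equation}
As $\xi\to-\infty$, we have $b\to\lambda$, and $w\asymp e^{\lambda\xi}$ if $c>2$, $w\asymp|\xi|e^\xi$ if $c=2$. Moreover, all solutions of (\ref{tw}) near $(\phi,w)$ in $\cM\times(\chi+H^3_{\beta_0,-\beta_0})$ are positive.
\end{lem}
\begin{proof}
We have $b'=-b^2+cb-1+\phi*w$, so $b'>0$ wherever $b=\lambda$. If $b$ reached $\lambda$, it would stay above $\lambda$ and $w$ would be unbounded. Thus $b<\lambda\le1$. If $\sup w>1$, then at a maximum point $\xi_0$ we get $1\ge(\phi*w)(\xi_0)\ge e^{-S}w(\xi_0)/2$, because $\phi([0,S])\ge1/2$. So $w\le M$. For $b<0$ we have $b'\le M-b^2$, and a value $b<-\sqrt M$ would lead to blow-up.

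Multiplying (\ref{tw}) by $b$ gives
$$(wb^2/2)'-wb^2(c-b/2)+w'(1-\phi*w)=0.$$
For every $s$, the integral of $w'(\xi)[w(\xi-s)+w(\xi+s)]$ equals that of $(w(\xi)w(\xi-s))'$. As $\phi$ is even, $\int w'\,\phi*w=[w^2/2]^{+\infty}_{-\infty}$, which proves (\ref{en}).

Finally, set $Z(r)=e^{\lambda r}w(-r)$ and $J(r)=\int_0^re^{-(c-2\lambda)s}ds$. For $r\ge0$,
$$
Z(r)=Z(0)+Z'(0)J(r)+\int_0^rJ(r-s)(\phi*w)(-s)Z(s)ds ,
$$
where $Z(0)>0$, $Z'(0)>0$ and $0<(\phi*w)(-s)\le Ce^{-\beta_0s}$. Hence $Z/(1+J)$ has a positive lower bound. By Gronwall's inequality it is also bounded above, and it depends continuously, in the uniform norm, on the solution $(\phi,w)$ of (\ref{tw}). Differentiating the formula gives $Z'/Z\to0$. Since $\inf_{\R_+}w>0$, the remaining assertions follow.
\end{proof}

\begin{lem}\label{cp}
The set of pairs $(\phi,w)$, where $\phi\in\cM$ and $w$ is a wave with $\int(w-\chi)=0$, is compact in $\cM\times(\chi+H^3_{\beta_0,-\beta_0})$.
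\end{lem}
\begin{proof}
A translation by $s$ adds $s$ to $\int(w-\chi)$. So it suffices to consider a sequence $(\phi^n,w^n)$ with $\phi^n\to\phi$ and $w^n(0)=1/2$. By Lemma \ref{wp}, arbitrary translates of the $w^n$ have a subsequence converging in $C^2_{loc}$ to a bounded solution $\tilde w\ge0$ of (\ref{tw}), with $|\tilde w'|\le\sqrt M\tilde w$ and $\tilde w'\in L^2$. Then $\tilde w'(\pm\infty)=0$. Since the only constant solutions are $0$ and $1$, the limits $\tilde w(\pm\infty)\in\{0,1\}$ exist. If $\tilde w$ is not constant, it is positive and the first equality in (\ref{en}) holds for it. So $\tilde w$ goes from $0$ to $1$, and its integral (\ref{en}) equals $1/2$.

This applies to the limit $w$ of the $w^n$ themselves. By (\ref{en}) and Fatou's lemma, every limit of $w^n(\cdot+\xi_n)$ with $|\xi_n|\to\infty$ must then be $0$ or $1$. As the $w^n$ are continuous, it follows that $w^n\to w$ uniformly on $\R$. By interpolation, the first derivatives converge uniformly too.

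Since $\mathcal N$ is quadratic, $L^n(w^n-\chi)=-\mathcal N(\phi^n,\chi)$, where $L^n=\mathcal N_w(\phi^n,(w^n+\chi)/2)$. The right-hand sides converge in $H^1_{\beta_0,-\beta_0}$, and the $L^n$ converge in norm to an operator $L$, which is Fredholm by Lemma \ref{fr}. For some $r$ we therefore have $\|h\|\le C(\|Lh\|+\|h\|_{L^2(-r,r)})$. This shows first that $w^n-\chi$ is bounded in $H^3_{\beta_0,-\beta_0}$, and then that it is a Cauchy sequence.
\end{proof}

The next proof uses the branch counting of analytic bifurcation theory, which goes back to Dancer \cite{dan}; see also \cite[Chapters 7 and 9]{bt}.

\begin{thm}\label{nd}
The kernels $\phi\in\cK\cap C_c^\infty$ with $\phi(0)>0$, which have a non-degenerate wave and for which all real zeros of $\omega$ are simple, are $L^1$-dense in $\cK$.
\end{thm}
\begin{proof}
It is enough to approximate a smooth $\bar\phi\in\cK$ supported in some interval $[-S,S]$. Put $\phi^t=(1-t)\delta_0+t\bar\phi$ and $F(t,w)=(\mathcal N(\phi^t,w),\int(w-\chi))$. The map $F$ is polynomial and $F_w$ is Fredholm of index $0$. As $\int w'=1$, a wave is non-degenerate exactly when $F_w$ is invertible. Let $\Sigma$ be the set of zeros of $F$ with $t\in[0,1]$ and $w>0$, and let $\Sigma'$ be its non-degenerate part. By Lemmas \ref{wp} and \ref{cp}, $\Sigma$ is compact and is open among the zeros with $t\in[0,1]$. Over $t=0$ it has one point, the classical Fisher--KPP wave. This wave is non-degenerate, since $1$ is a saddle of the corresponding ordinary differential equation.

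Near a degenerate point of $\Sigma$ with $0<t<1$, the Lyapunov--Schmidt reduction identifies $\Sigma$ with the zero set of a real analytic germ $f:\R\times\R^n\to\R^n$, and $\Sigma'$ with the part where $\det f_x\neq0$. Consider those irreducible components of the complexified zero set which are not contained in $\{\det f_x=0\}$. They are finitely many curves, and each meets $\{\det f_x=0\}$ only at the base point. The real part of an irreducible curve germ is either the base point or two half-branches. Thus $\Sigma'$ consists locally of an even number of half-branches, and $t$ is strictly monotone on each of them.

By compactness, the number $n(t)$ of points of $\Sigma'$ over $t$ is finite and locally constant outside a discrete subset of $[0,1)$, across which its parity does not change. Since $n(t)=1$ for small $t$, a non-degenerate wave exists for all but countably many $t\in(0,1)$.

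Choose such a $t$, close to $1$, which is also a regular value of $\kappa\mapsto(1+\kappa^2)/(1-\hat{\bar\phi}(\kappa))$, $\kappa>0$. Then the function $\omega$ of $\phi^t$ has only simple real zeros. Now replace $\delta_0$ in $\phi^t$ by a narrow smooth kernel which is positive at $0$. The zeros remain simple, and the non-degenerate wave persists by the implicit function theorem and Lemma \ref{wp}. The new kernel is within $2(1-t)$ of $\bar\phi$ in $L^1$.
\end{proof}

\section{Linearization along a travelling wave}
Since {\bf(H)} is an open condition, it suffices to prove Theorem \ref{main} when $\bar\phi=\phi$ satisfies {\bf(H)} and is as in Theorem \ref{nd}. We fix this $\phi$, a non-degenerate wave $w$, and $b=w'/w$. Now $k_0$ is the largest zero of $\omega$, and $\omega'(k_0)<0$. Put
$$d=c+i\omega'(k_0)=-\Delta_z(0,k_0),\qquad \rho=\Re(1/d)>0 .$$
For $\kappa$ near $k_0$, the function $\Delta(\cdot,\kappa)$ has a simple zero $\nu(\kappa)$ near $0$, analytic in $\kappa$, with
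\begin{equation}\label{nu}
\nu(\kappa)=\frac{\omega(\kappa)}d(1+o(1))\quad(\kappa\to k_0),\qquad \Im(\nu'(k_0)+i)=\Im\frac{ic}d=c\rho>0 .
\end{equation}
Linearizing (\ref{pe}) in the variable $h=U/w-1$, we obtain on the $j$-th mode the operator $L_{jk}$, where
$$
L_\kappa h=(\partial+i\kappa)^2h-ch'+2b(\partial+i\kappa)h-\phi_\kappa*(wh).
$$
Its characteristic function is $\Delta(z,\kappa)$ at $+\infty$ and $\Delta_-(z,\kappa)=(z+i\kappa)^2+2\lambda(z+i\kappa)-cz$ at $-\infty$. For $\kappa\neq0$ the latter has no zeros $z=is$: its real part vanishes only at $s=-\kappa$, where its imaginary part is $c\kappa$. Also, for small $|\Re z|$ and all real $\kappa$,
\begin{equation}\label{sym}
|1+cz-(z+i\kappa)^2|\ge C^{-1}(1+|z|+|\kappa|+|z+i\kappa|^2).
\end{equation}
So the zeros $(z,\kappa)$ of $\Delta$ and $\Delta_-$ with small $|\Re z|$ form a bounded set. By (\ref{ax}) and (\ref{nu}), there are $\beta\in(0,\beta_0/2)$ and $k_1\in(3k_0/4,k_0)$ such that, in the strip $|\Re z|\le\beta$, (\ref{sym}) holds and the following is true for $\kappa\ge k_1$. The function $\Delta_-(\cdot,\kappa)$ has no zeros. The only possible zero of $\Delta(\cdot,\kappa)$ is $\nu(\kappa)$; it occurs only for $\kappa$ near $k_0$, in particular $\kappa<5k_0/4$, and $\Re\nu(\kappa)<\beta/2$.

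Let $T_\kappa=(1+c\partial-(\partial+i\kappa)^2)^{-1}$. In the rest of this section, $k<k_0$ is close to $k_0$, $\nu=\nu(k)$ and $0<\alpha<\Re\nu$.

\begin{lem}\label{hi}
The operator $L_k:H^3_{0,\beta}\to H^1_{0,\beta}$ is invertible. For $j\ge2$, the operators $L_{jk}T_{jk}$ are invertible on $H^1_\alpha$, with inverses bounded uniformly in $j$.
\end{lem}
\begin{proof}
By (\ref{sym}), the norms of $T_\kappa$ and $(\partial+i\kappa)T_\kappa$ on $H^1_\alpha$ and on $H^1_{0,\beta}=H^1_0+H^1_\beta$ are $O(\kappa^{-1/2})$. Hence $L_\kappa T_\kappa\to-I$ as $\kappa\to\infty$. The operators $L_\kappa:H^3_{0,\beta}\to H^1_{0,\beta}$, $\kappa>k_1$, thus form an analytic Fredholm family which is invertible for large $\kappa$. By the analytic Fredholm theorem, they are invertible outside a bounded set without accumulation points in $(k_1,\infty)$. For $k<k_0$ close to $k_0$, no $jk$ with $j\geq 1$ belongs to this set. If $j\ge2$, Lemma \ref{fr} lets us replace the exponents $(0,\beta)$ by $(\alpha,\alpha)$.
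\end{proof}

For $j=1$ the zero $\nu$ prevents this change of exponents. This is the obstruction mentioned in the Introduction. To measure it, for $f\in H^1_{0,\alpha}$ and $h=L_k^{-1}f\in H^3_{0,\beta}$ we set
$$
m_k(f)=\frac1{\Delta_z(\nu,k)}\int_\R e^{-\nu\xi}\,\Delta(\partial,k)(\chi h)\,d\xi .
$$
We also need the function
\begin{equation}\label{fk}
f^k:=L_ke^{\nu\xi}=2(\nu+ik)be^{\nu\xi}-\phi_k*((w-1)e^{\nu\xi})\in H^1_{\alpha,-\beta}.
\end{equation}

\begin{lem}\label{fu}
The functional $m_k$ is bounded on $H^1_{0,\alpha}$, depends continuously on $k$, and
\begin{equation}\label{mf}
m_k(f)=\frac1{\Delta_z(\nu,k)}\int_\R\chi e^{-\nu\xi}f\,d\xi+O(\|f\|_{H^1_{0,\beta}}).
\end{equation}
We have $m_k(f^k)=1$, and $m_k(L_kh)=0$ for $h\in H^3_{0,\alpha}$. The map $(h,\eta)\mapsto L_kh-\eta f^k$ is an isomorphism from $H^3_\alpha\times\C$ onto $H^1_\alpha$.
\end{lem}
\begin{proof}
The difference $\Delta(\partial,k)(\chi h)-\chi f$ consists of compactly supported commutator terms and of terms containing $b$ or $w-1$. It vanishes near $-\infty$. Since $2\beta<\beta_0$, its norm in $H^1_{0,-\beta}$ is at most $C\|h\|_{H^3_{0,\beta}}$. This gives (\ref{mf}), boundedness and continuity.

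The Laplace transform of $\Delta(\partial,k)(\chi h)$ is $\Delta(z,k)$ times that of $\chi h$. The latter is analytic at $\nu$ if $h\in H^3_{0,\alpha}$, and it has a simple pole with residue $1$ if $h=e^{\nu\xi}$. This gives the two identities, and with them injectivity. Conversely, let $f\in H^1_\alpha$ and $m_k(f)=0$. Then the transform of $\Delta(\partial,k)(\chi h)$ can be divided by $\Delta(z,k)$ in the strip $\alpha\le\Re z\le\beta$, and the Paley--Wiener theorem yields $h\in H^3_{0,\alpha}$. By Lemma \ref{fr}, $h\in H^3_\alpha$.
\end{proof}

On the mode $j=0$, the minimal speed requires one additional function. Put $p=0$ if $c>2$, and
$$p(\xi)=(1-\chi(\xi))\int_{-\infty}^\xi e^{2s}w(s)^{-2}ds\quad\mbox{if } c=2 .$$
In the second case $p\asymp1/|\xi|$ at $-\infty$, and $p''+(2b-c)p'=0$ for $\xi\le-1$. Thus $p\notin H^3_\alpha$, while $L_0p\in H^1_{\beta_0,-\beta_0}$.

\begin{lem}\label{ze}
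If $c>2$, assume that $\alpha<c-2\lambda$. Then $L_0:H^3_\alpha\oplus\R p\to H^1_\alpha$ is an isomorphism of spaces of real functions.
\end{lem}
\begin{proof}
The zeros of $\Delta_-(\cdot,0)$ are $0$ and $c-2\lambda$. Deforming $\phi$ to $\delta_0$, we find that $L_0$ has index $0$ on $H^3_\alpha$ if $c>2$, and index $-1$ if $c=2$. On $H^3_\alpha\oplus\R p$ the index is therefore $0$ in both cases. If $L_0h=0$, Lemma \ref{fr} gives $h\in H^3_{\alpha,-\beta_0}\oplus\R p$. Then $wh\in H^3_{\beta_0,-\beta_0}$ and $\mathcal N_w(wh)=wL_0h=0$. By non-degeneracy, $h$ is a multiple of $b$. But $h(-\infty)=0$ and $b(-\infty)=\lambda$, so $h=0$.
\end{proof}

\section{Fronts generated by a heteroclinic solution of the Landau equation}
Here we follow the scheme of \cite{ft}. For $\theta>0$, consider
$$
\cA_\theta=\C\chi\oplus H^1_{\theta,-\theta},\qquad \cB_\theta=\C\chi\oplus H^0_{\theta,-\theta}.
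$$
The space $\cA_\theta\subset H^1_\theta$ is a Banach algebra, with the equivalent norm $\|e^{\theta|\xi|}f'\|_{L^2}$, and $\cA_\theta\cB_\theta\subset\cB_\theta$. If $Q(z)$ is bounded and analytic for $|\Re z|\le\theta$, then $Q(\partial)$ acts on both spaces with norm at most $C\sup|Q|$, and it multiplies $f(+\infty)$ by $Q(0)$. If $zQ(z)$ is bounded too, then $Q(\partial)$ maps $\cB_\theta$ to $\cA_\theta$.

We write $\ell^1(E)$ for the space of functions $f(\xi,y)$ with $\sum_j\|f_j\|_E<\infty$. Let $\cY_\theta$ be the algebra of real $f\in\ell^1(\cA_\theta)$ for which $f(+\infty,\cdot)$ is even. For $\theta\le\beta$ put
$$T=(1+c\partial_\xi-D^2)^{-1},\qquad\cX_\theta=T\cY_\theta,\qquad \|Tf\|_{\cX_\theta}=\|f\|_{\cY_\theta}.$$
By (\ref{sym}), the operators $\partial_\xi,D,D^2$ map $\cX_\theta$ boundedly into $\ell^1(\cA_\theta)$, so $\cX_\theta$ is an algebra. When $k$ varies, we identify $\cX_\theta$ with $\cY_\theta$ by means of $T$. The norms of $T$ and $DT$ on the $j$-th mode are $O(|j|^{-1/2})$. Hence these two operators are norm continuous in $k$.

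\begin{thm}\label{mo}
Let $k_*<k_0$ be sufficiently close to $k_0$, and set $\sigma=\Re\nu(k_*)$, $\gamma=\rho\,\omega(k_*)/10$. For $k$ near $k_*$, Eq.~(\ref{pe}) has a positive solution $V=1+v$ with the following properties.

(i) The functions $v$ and $V^{-1}-1$ belong to $\cX_{3\sigma/4}$ and depend continuously on $k$. The limit $V(+\infty,\cdot)$ is positive and not constant.

(ii) We have $v=2\Re(a(k)e^{\nu(k)\xi+iy})+r$, where $a(k)\ne0$ is continuous, and $r,Dr$ are bounded in $\ell^1(H^1_{3\sigma/2})$ uniformly in $k$.

(iii) For $k=k_*$, the operator $\cL^+:\cX_\gamma\to\cY_\gamma$,
$$\cL^+h=D^2h-ch_\xi+2V^{-1}DV\,Dh-\phi\star(Vh),$$
has a bounded right inverse.
\end{thm}
\begin{proof}
{\it Step 1. The integral equation.} Let $\ve^2=\omega(k)$ and $X=\ve^2\xi$. We work in the variable $X$, with $\theta=4\rho/5$ and, in parallel, with $\theta=\rho/10$. Let $\Phi$ denote $\phi\star$ in this variable; its symbol on the $j$-th mode is $\hat\phi(jk-i\ve^2z)$. Eq.~(\ref{pe}) reads $\Delta(\ve^2\partial,jk)v_j=(v\Phi v)_j$. We substitute
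$$v=\ve Z+\ve^2B,\qquad Z=A(X)e^{iy}+\overline{A(X)}e^{-iy},$$
where $B\in\cY_\theta$, $B_{\pm1}=0$, and $A$ belongs to the real Banach space $\cA^\R_\theta=\{A\in\cA_\theta:A(+\infty)\in\R\}$. Since $(Z\Phi Z)_1=0$, we obtain
\begin{align}
B_j&=\Delta(\ve^2\partial,jk)^{-1}\bigl((Z+\ve B)\Phi(Z+\ve B)\bigr)_j,\qquad j\neq\pm1,\label{B}\\
\ve^{-2}\Delta(\ve^2\partial,k)A&=(Z\Phi B+B\Phi Z+\ve B\Phi B)_1 .\label{A}
\end{align}
All symbols are real at $z=0$, so the symmetry imposed at $+\infty$ is preserved. The multipliers in (\ref{B}) are bounded uniformly in $j$ and $\ve$. For $A$ in a bounded set and small $\ve$, the contraction principle therefore determines $B$. Up to an error $O(\ve)$ in the $C^1$-norm with respect to $A$, we have $B_j=\Delta(\ve^2\partial,jk)^{-1}(Z\Phi Z)_j$. Denote the resulting right-hand side of (\ref{A}) by $N_\ve(A)$. Then (\ref{A}) becomes
$$
F_\ve(A):=A-\mathcal I_\ve(2A-N_\ve(A))=0,\qquad \mathcal I_\ve=\bigl(2-\ve^{-2}\Delta(\ve^2\partial,k)\bigr)^{-1}.
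$$

{\it Step 2. The limit $\ve\to0$.} In the strip $|\Re z|\le\theta<\rho$ we have $|1+dz|\ge C^{-1}(1+|z|)$. For $|\ve^2z|\le\delta$, Taylor's formula gives
$$2-\ve^{-2}\Delta(\ve^2z,k)=1+dz+O\bigl((\delta+|k-k_0|)|z|\bigr).$$
For $|\ve^2z|\ge\delta$ and small $\ve$, (\ref{ax}) and (\ref{sym}) give $|\Delta(\ve^2z,k)|\ge C_\delta^{-1}\ve^2|z|$. Hence the symbol of $\mathcal I_\ve$ is $O((1+|z|)^{-1})$ uniformly in $\ve$, and it converges uniformly to $(1+dz)^{-1}$. So $\mathcal I_\ve:\cB_\theta\to\cA_\theta$ is uniformly bounded, and $\mathcal I_\ve\to\mathcal I_0=(1+d\partial)^{-1}$ in the operator norm on $\cA_\theta$.

Up to $O(\ve)$, the map $N_\ve$ is a cubic expression involving finitely many multipliers $Q(\ve^2\partial)$, where each $Q$ is bounded and analytic for $|\Re z|\le\beta$. Since $(Q(\ve^2z)-Q(0))/z=O(\ve^2)$, the operator $Q(\ve^2\partial)-Q(0):\cA_\theta\to\cB_\theta$ has norm $O(\ve^2)$. Thus $N_\ve\to N_0$ in $C^1$ on bounded sets, as maps into $\cB_\theta$, where $N_0$ is computed with constant multipliers. Using $\hat\phi(k_0)=-k_0^2$, we find in the limit $B_0=2k_0^2|A|^2$ and $B_2=k_0^2A^2/|\omega(2k_0)|$. Therefore
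$$
N_0(A)=(1-k_0^2)B_0A+(\hat\phi(2k_0)-k_0^2)B_2\bar A=g|A|^2A,\qquad g=\frac{k_0^2\,\Gamma(k_0)}{|\omega(2k_0)|}>0 .
$$
Consequently, $F_\ve-F_0=(\mathcal I_0-\mathcal I_\ve)(2A-N_0)+\mathcal I_\ve(N_\ve-N_0)$ tends to $0$ in $C^1$ on bounded subsets of $\cA_\theta^\R$.

{\it Step 3. Continuation of the heteroclinic solution.} The equation $F_0=0$ is the Landau equation $dA'=A-g|A|^2A$. It has the solution
$$A^0(X)=g^{-1/2}(1+e^{-2\rho X})^{-1/(2\rho d)}\in\cA^\R_\theta .$$
We claim that $F_0'(A^0)$ is onto. We have to solve
$$dY'-Y+2g|A^0|^2Y+g(A^0)^2\bar Y=f$$
in $\cA_\theta^\R$, for $f\in\R\chi\oplus H^0_{\theta,-\theta}$. Subtracting a real multiple of $\chi$ from $Y$, we may assume that $f\in H^0_{\theta,-\theta}$. On $\R_+$ put $Y=A^0(Y_1+iY_2)$ with real $Y_1,Y_2$. Then
$$(Y_1+iY_2)'+2d^{-1}g|A^0|^2Y_1=f/(dA^0).$$
The real part is a scalar equation whose coefficient tends to $2\rho>\theta$, so $e^{\theta X}Y_1\in H^1(\R_+)$. We get $Y_2$ in the same class by integrating from $+\infty$. At $-\infty$, the equation for $Y$ is an exponentially small perturbation of $dY'-Y=f$. As $\theta<\rho$, each of its solutions satisfies $e^{-\theta X}Y\in H^1(\R_-)$. This proves the claim.

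The kernel of $F_0'(A^0)$ is finite dimensional. On a complement of it, with $\theta=4\rho/5$, the implicit function theorem gives zeros $A^\ve\to A^0$ of $F_\ve$. They are continuous in $\ve$, because all multipliers are strongly continuous in $\ve$. For small $\ve$, the operator $F_\ve'(A^\ve)$ has a bounded right inverse for $\theta=\rho/10$ as well. Eliminating $B$, we see that the same holds for the linearization of the system (\ref{B}), (\ref{A}) in its integral form.

We now return to the variable $\xi$. By (\ref{nu}), $3\sigma/4<4\rho\ve^2/5$ for $k$ near $k_*$. Moreover, $v=T(v-\phi\star v-v\,\phi\star v)$, the function $v$ is $O(\ve)$ in the rescaled algebra, and $v(+\infty,y)=2\ve g^{-1/2}\cos y+o(\ve)$. This proves (i). In the same way, solutions in $\cY_\gamma$ of the inhomogeneous linearized equation belong to $\cX_\gamma$. Since $V\cL^+h$ is the linearization of (\ref{pe}) at $V$ applied to $Vh$, we obtain (iii).

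{\it Step 4. Behaviour at $-\infty$.} By (i), $f=v\,\phi\star v$ is bounded in $\ell^1(H^1_\alpha)$ for $\sigma/2\le\alpha\le3\sigma/2$. Invert $\Delta(\partial,jk)v_j=f_j$ by the Laplace transform on $\Re z=\sigma/2$, and move the contour to $\Re z=3\sigma/2$. Only the poles $\nu$ and $\bar\nu$, for $j=\pm1$, are crossed. Together with (\ref{sym}), this gives the expansion in (ii), with
$$
a(k)=-\frac1{\Delta_z(\nu,k)}\int_\R e^{-\nu\xi}f_1\,d\xi=-\frac\ve{\Delta_z(\nu,k)}\int_\R e^{-\nu X/\ve^2}N_\ve(A^\ve)\,dX .
$$
Here $|N_\ve(A^\ve)|\le C\min\{1,e^{8\rho X/5}\}$ and $\nu/\ve^2\to1/d$. By dominated convergence and the Landau equation,
$$
\frac{a(k)}\ve\to\frac1d\int_\R e^{-X/d}N_0(A^0)\,dX=\lim_{X\to-\infty}e^{-X/d}A^0(X)=g^{-1/2}\neq0 .\qedhere
$$
\end{proof}

\section{Existence of positive pulsating fronts}
Take a smooth $\Psi\in\cK$ supported in $[-1,1]$. Since $k_0\le1$, we have $\hat\Psi(k_0)>0$. By (\ref{nu}), $\sigma\to0$ and $\sigma/\gamma\to10$ as $k_*\to k_0$. We fix $k_*$ so close to $k_0$ that Lemmas \ref{hi}--\ref{ze} hold with $\alpha=\gamma$, Theorem \ref{mo} holds, and, with $\nu_*=\nu(k_*)$,
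$$
\gamma\le\frac\sigma8,\qquad k_*+\Im\nu_*>0,\qquad\Im(\nu'(k_*)+i)>0,\qquad q:=\frac{\hat\Psi(k_*-i\nu_*)}{\Delta_z(\nu_*,k_*)}\ne0 .
$$
Let $\tau_0$ be a large number, to be fixed later, and let $R\to+\infty$ along a sequence on which
\begin{equation}\label{ph}
q\,e^{i(k_*+\Im\nu_*)R}=|q| .
\end{equation}
We will solve (\ref{pe}) with the kernel $\phi+\psi$, where
\begin{equation}\label{psi}
\psi(x)=\frac{e^{-\sigma R}}{|q|\tau_0}\bigl(\Psi(x-R)+\Psi(x+R)\bigr)+\varrho(x),\qquad \int_\R|\varrho(x)|e^{|x|}dx\le e^{-2\sigma R},
\end{equation}
and $\varrho$ is real and even. The wave number $k$ and the distance $\ell$ between the two fronts are free. We describe them by a point $\zeta$ of the closed unit disc in $\C$, which has a unique representation $\zeta=(\nu'(k_*)+i)\zeta_1+\zeta_2$ with real $\zeta_1,\zeta_2$. Namely, we set
$$
k=k_*+\zeta_1/R,\qquad \ell=R+\tau,\qquad\tau=\tau_0e^{\zeta_2}.
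$$
All estimates as $R\to\infty$ are uniform in $\zeta$ and $\varrho$. Constants may depend on $\tau_0$ unless we say otherwise.

Put $\tilde w=w(\cdot+\ell)$, $\tilde b=b(\cdot+\ell)$ and $W=\tilde wV$. We look for $U=W(1+h)$, so that $U$ is positive as soon as $h$ is small. Using the equations for $w$ and $V$, we find that the left-hand side of (\ref{pe}), taken with the kernel $\phi+\psi$ and divided by $W$, equals $\cL h+E-\psi\star W+\mathcal R(h)$, where
\begin{align*}
\cL h&=D^2h-ch_\xi+2(\tilde b+V^{-1}DV)Dh-\phi\star(Wh),\\
E&=2\tilde b\,V^{-1}DV-\phi\star((\tilde w-1)v),\\
\mathcal R(h)&=h(E-\psi\star W)-h\,\phi\star(Wh)-(1+h)\,\psi\star(Wh).
\end{align*}
Let $\tilde p=e^{-\gamma\ell}p(\cdot+\ell)$ and $\tilde f=e^{-\gamma\ell}f^{k_*}(\cdot+\ell)$. We first consider the relaxed equation
\begin{equation}\label{rel}
\cL h+E-\psi\star W+\mathcal R(h)=2\Re(\eta\tilde fe^{iy}),\qquad h\in\cX_\gamma\oplus\R\tilde p,\quad\eta\in\C .
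\end{equation}
If $c=2$, the vector $\tilde p$ is given the norm $1$.

\begin{lem}\label{ri}
For large $R$, the operator $(h,\eta)\mapsto\cL h-2\Re(\eta\tilde fe^{iy})$, with values in $\cY_\gamma$, has a right inverse which is bounded uniformly in $R$ and is continuous in $\zeta$.
\end{lem}
\begin{proof}
First let $k=k_*$. Let $\cL^-$ be the operator $\cL$ with $V$ replaced by $1$. After translation by $\ell$, it acts on the $j$-th mode as $L_{jk}$. A translation multiplies the norm of $H^1_\gamma$ by a constant, and the factors $e^{-\gamma\ell}$ in $\tilde p,\tilde f$ compensate for it. Hence Lemmas \ref{hi}--\ref{ze} give a right inverse $S^-$ of $(h,\eta)\mapsto\cL^-h-2\Re(\eta\tilde fe^{iy})$. It maps the real functions of $\ell^1(H^1_\gamma)$ into $(T\ell^1(H^1_\gamma)\oplus\R\tilde p)\times\C$, and its norm does not depend on $\ell$. Let $S^+$ be the right inverse of $\cL^+$.

Set $\chi_n(\xi)=\chi(16\xi/\ell+4n)$, which changes from $0$ to $1$ around $\xi=-n\ell/4$. For $f\in\cY_\gamma$ define
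$$
(h^-,\eta)=S^-((1-\chi_2)f),\qquad h^+=S^+(\chi_2f),\qquad h=(1-\chi_1)h^-+\chi_3h^+ .
$$
The norms of $\cY_\gamma$ and $\ell^1(H^1_\gamma)$ are equivalent on functions supported in $\xi\le0$, so $\|h\|+|\eta|\le C\|f\|$. The commutators of $\cL^\pm$ with the cut-offs have norm $O(1/\ell)$. The functions $v,DV$ are exponentially small in $\ell$ on the support of $1-\chi_1$, and so are $\tilde w-1,\tilde b$ on the support of $\chi_3$, in the sense of multiplication operators on $\ell^1(\cA_\gamma)$. By (\ref{fk}), also $\|\chi_1\tilde f\|_{\cA_\gamma}\to0$. Since $(1-\chi_1)(1-\chi_2)+\chi_3\chi_2=1$, we obtain
$$\|\cL h-2\Re(\eta\tilde fe^{iy})-f\|=o(1)\|f\| .$$
A Neumann series now gives a uniformly bounded right inverse.

Finally, the operator is norm continuous in $\ell$, and also in $k$, uniformly in $\ell$. This follows from Theorem \ref{mo}(i) and the continuity of $T$ and $DT$. For the term $\phi\star(WT\,\cdot)$, note in addition that its high modes have uniformly small norm. So right inverses with a common bound exist, and can be chosen continuously, near each $\zeta$. A partition of unity on the disc combines them.
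\end{proof}

\begin{lem}\label{so}
For large $R$, Eq.~(\ref{rel}) has a solution $(h,\eta)$, continuous in $\zeta$, with
$$\|h\|+|\eta|=O(e^{-5\sigma R/8}),\qquad\|\mathcal R(h)\|_{\cY_\gamma}=O(e^{-5\sigma R/4}).$$
\end{lem}
\begin{proof}
Put $\delta=e^{-5\sigma R/8}$. The functions $v$ and $V^{-1}DV$ are bounded in $\ell^1(H^1_{3\sigma/4})$. The functions $\tilde b$, $\tilde w-1$ and their derivatives are $O(\min\{1,e^{-\beta_0(\xi+\ell)}\})$. Hence $\|E\|_{\cY_\gamma}\le Ce^{-(3\sigma/4-\gamma)\ell}\le C\delta$. Translation by $s$ has norm at most $Ce^{\gamma|s|}$ on $\cA_\gamma$. Thus $\|W\|_{\cY_\gamma}\le Ce^{\gamma R}$, and the operator $\psi\star$ has norm at most $Ce^{(\gamma-\sigma)R}\le C\delta$ on $\cY_\gamma$. In particular, $\|\psi\star W\|\le Ce^{(2\gamma-\sigma)R}\le C\delta$.

We also have $\|Wh\|_{\cY_\gamma}\le C\|h\|$ and $\|hf\|_{\cY_\gamma}\le C\|h\|\|f\|_{\cY_\gamma}$. On a ball of radius $O(\delta)$, the map $\mathcal R$ is therefore $O(\delta^2)$ and has Lipschitz constant $O(\delta)$. It remains to apply Lemma \ref{ri} and the contraction principle with a parameter.
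\end{proof}

We must now choose $\zeta$ so that $\eta=0$.

\begin{lem}\label{as}
The continuous function
$$
\Theta(\zeta)=\eta\,e^{-\gamma\ell}\,m_k(f^{k_*})\,e^{\nu(k)\ell}/a(k)
$$
satisfies $|\Theta(\zeta)-(1-e^\zeta)|\le C_0/\tau_0+o(1)$ as $R\to\infty$, where $C_0$ does not depend on $\tau_0$.
\end{lem}
\begin{proof}
Consider $m_k$ on $H^1_{0,\sigma/2}$, and put $\Lambda(f)=m_k(f_1(\cdot-\ell))$. Since $H^1_\gamma$ and $H^1_{\sigma/2}$ are embedded in $H^1_{0,\sigma/2}$,
\begin{equation}\label{La}
|\Lambda(f)|\le C\|f\|_{\cY_\gamma},\qquad|\Lambda(f)|\le Ce^{-\sigma R/2}\|f_1\|_{H^1_{\sigma/2}} .
\end{equation}
We apply $\Lambda$ to (\ref{rel}). The right-hand side gives $\eta e^{-\gamma\ell}m_k(f^{k_*})$, and $\Lambda(\mathcal R(h))=o(e^{-\sigma R})$ by Lemma \ref{so}.

{\it The term $\cL h$.} By Lemma \ref{fu}, $\Lambda(\cL^-h)=0$. The difference
$$(\cL-\cL^-)h=2V^{-1}DV\,Dh-\phi\star(\tilde wvh)$$
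is $O(\|h\|)$ in $\ell^1(H^1_{\sigma/2})$. By (\ref{La}), $\Lambda(\cL h)=O(e^{-9\sigma R/8})$.

{\it The term $E$.} Write $V^{-1}DV=Dv+(V^{-1}-1)Dv$ and use Theorem \ref{mo}(ii). By (\ref{fk}), the exponential part of $v$ contributes exactly $a(k)e^{-\nu(k)\ell}f^k$ to $E_1(\cdot-\ell)$. Every other contribution contains $\tilde b$ or $\tilde w-1$, multiplied by a bounded element of $\ell^1(H^1_{3\sigma/2})$. After the translation it is $O(e^{-3\sigma R/2})$ in $H^1_{0,\sigma/2}$, because $\sigma<\beta_0$. Hence
$$\Lambda(E)=a(k)e^{-\nu(k)\ell}+o(e^{-\sigma R}).$$

{\it The term $\psi\star W$.} The contribution of $\varrho$ is $O(e^{(\gamma-2\sigma)R})$. Since $W_1=\tilde wv_1$ is bounded in $H^1_{\sigma/2}$, the bump $\Psi(x-R)$ contributes $o(e^{-\sigma R})$ by (\ref{La}). For the other bump,
$$
(\Psi(\cdot+R)\star W)_1(\cdot-\ell)=e^{ikR}\,\Psi_k*\bigl(w(\cdot+R)\,v_1(\cdot-\tau)\bigr).
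$$
As $R\to\infty$, the last convolution converges in $H^1_{0,\sigma/2}$ to $G(\cdot-\tau)$, where $G=\Psi_{k_*}*v_1$ and $v$ is taken at $k=k_*$. By Theorem \ref{mo}, $|G|+|G'|\le Ce^{\sigma\xi}$, so $\|G(\cdot-\tau)\|_{H^1_{0,\beta}}\le Ce^{-\sigma\tau}$. Moreover, $e^{-\nu_*\xi}G$ is integrable at $+\infty$, and at $-\infty$ it differs from the constant $a(k_*)\hat\Psi(k_*-i\nu_*)$ by an integrable function. Formula (\ref{mf}) therefore gives
$$
m_{k_*}(G(\cdot-\tau))=\frac{e^{-\nu_*\tau}}{\Delta_z(\nu_*,k_*)}\int_\R\chi(\xi+\tau)e^{-\nu_*\xi}G\,d\xi+O(e^{-\sigma\tau})=a(k_*)e^{-\nu_*\tau}\bigl(q\tau+O(1)\bigr),
$$
where $O(1)$ is bounded independently of $\tau\ge0$.

We collect these terms and divide by $a(k)e^{-\nu(k)\ell}$, whose modulus is $\asymp e^{-\sigma R}$. The result is
$$
\Theta(\zeta)=1-e^{-\sigma R}e^{(\nu(k)+ik)R}\,\frac{q\tau+O(1)}{|q|\tau_0}+o(1).
$$
Finally, $(\nu(k)+ik)R=(\nu_*+ik_*)R+(\nu'(k_*)+i)\zeta_1+o(1)$. By (\ref{ph}) and $\tau=\tau_0e^{\zeta_2}$, the subtracted term equals $e^\zeta+O(1/\tau_0)+o(1)$.
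\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On $|\zeta|=1$, the function $1-e^\zeta$ does not vanish and has winding number $1$. Fix first $\tau_0$ and then $R$ so large that $|\Theta(\zeta)-(1-e^\zeta)|<|1-e^\zeta|$ on this circle, for every $\varrho$ in (\ref{psi}). Then $\Theta$ has a zero in the disc. Since $m_k(f^{k_*})\to1$ as $R\to\infty$, we have $\eta=0$ there, and $U=\tilde wV(1+h)$ solves (\ref{pe}) with the kernel $\phi+\psi$.

The functions $U,U_\xi,DU,D^2U$ are bounded and continuous, and they have uniform limits at $\pm\infty$. As $\sup|h|\to0$ when $R\to\infty$, we have $U\asymp\tilde w$. So $U$ is positive, and Lemma \ref{wp} gives its behaviour at $-\infty$. The limit
$$P=V(+\infty,\cdot)(1+h(+\infty,\cdot))$$
defines a steady state. For large $R$ it is uniformly close to the positive non-constant function $V(+\infty,\cdot)$ corresponding to $k_*$. Hence it is positive and non-constant.

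It remains to normalize the kernel. Let $\psi^0$ be given by (\ref{psi}) with $\varrho=0$, and put $n=1+\int\psi^0$, $\phi^*=(\phi+\psi^0)/n$. Then $\phi^*\in\cK\cap C_c^\infty$, $\phi^*(0)>0$, and $\phi^*\to\phi$ in $L^1$ as $R\to\infty$. Set $\delta^*=e^{-2\sigma R}/n$. If $\tilde\phi\in\cK$ and $\int|\tilde\phi-\phi^*|e^{|x|}dx<\delta^*$, then $n\tilde\phi=\phi+\psi$, where $\varrho=n(\tilde\phi-\phi^*)$ is admissible in (\ref{psi}). For the corresponding $U$, the function $nU(x+ct,kx)$ is a pulsating front of (\ref{eq}) with the kernel $\tilde\phi$.
\end{proof}

\end{document}
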